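\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Robust generation of NOON states faster than Rabi oscillations via multi-photon shortcuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rabi oscillations build an $N$-photon NOON state in a time $\pi\sqrt N/g$, but only if the atom-cavity coupling $g$ is accurately known. We prove that making each single-photon transfer robust, by adiabatic passage, shortcuts to adiabaticity or composite pulses, necessarily costs a further factor of order $\ln N$. We then remove this cost by adding many photons at once, in a number fixed by a winding number. With fast atomic pulses, one sequence reaches the infidelity $N^{-1+o(1)}$ for all couplings in an arbitrary fixed interval $[g_-,g_+]$, in a time $(c+o(1))\sqrt N/g_-$. The constant is $c=\pi$ for two separately driven qutrits, and $c=\pi/\sqrt2$ if they can be driven jointly. With spectator levels it approaches $c=2$, which no protocol can beat even with perfect calibration.
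\end{abstract}

\maketitle

{\it Introduction.---}The NOON states $(|N0\rangle+|0N\rangle)/\sqrt2$ acquire phase $N$ times faster than a single photon, which makes them a basic resource for metrology and lithography~\cite{Boto,GLM}. Their preparation becomes harder as $N$ grows, because there is more time for loss and there are more operations that can go wrong.

Optical schemes rely on post-selection~\cite{Afek}. The standard deterministic scheme instead climbs the Jaynes-Cummings ladder by Rabi oscillations (RO)~\cite{LE,MW,Wang}. It takes the time $\sum_{k\le N}\pi/(2g\sqrt k)\simeq\pi\sqrt N/g$, which numerical optimal control found to be a good estimate of the speed limit for small Fock states~\cite{Rojan}. A relative error $\epsilon$ in $g$, however, lowers the fidelity to $\cos^{2N}(\pi\epsilon/2)$. Chen and Wei~\cite{CW} proposed to replace each RO by a shortcut to adiabaticity (STA), and showed numerically that a single such transfer is both fast and robust. They did not bound the error accumulated in $N$ transfers.

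Later work has mostly reduced the number of operations. There is a three-step scheme, whose authors note its sensitivity to the couplings~\cite{Li}. There are also circuits of $O(N^{1/4})$ number-selective gates for Fock and NOON states~\cite{Jin,Austin,Roy}, which presuppose a calibrated dispersive shift. Topological pumps do give a robust photon current and near-Fock states~\cite{Nathan,Long,Lin,Yue}. To our knowledge, none of these methods has been shown to give a fidelity tending to one, under a fixed coupling error, in a time $O(\sqrt N/g)$.

In this letter we give such a method, and show that it can also outrun the perfectly calibrated RO ladder. From the pumps we borrow the idea that a winding number fixes the number of added photons. We produce the winding nonadiabatically, using quantum signal processing~\cite{LYC,GSLW,Haah} of field quadratures~\cite{SS}, and we suppress the residual errors by randomization~\cite{Campbell}. We then apply the construction to the two-qutrit device of Ref.~\cite{CW} and compare it with two lower bounds.

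{\it Robust generation of photonic NOON states via multi-photon shortcuts.---}
Two qutrits with levels $g,e,f$ are coupled to two cavities through their $e$-$f$ transitions. In the rotating frame ($\hbar=1$),
\begin{equation}\label{H}
H=\sum_{j=1,2}\big[g_j(a_j\sigma_j^++a_j^\dagger\sigma_j^-)+\Delta_j\sigma_j^z\big]+H_c(t),
\end{equation}
with $\sigma^+=|f\rangle\langle e|$ and $\sigma^z=|f\rangle\langle f|-|e\rangle\langle e|$. The couplings and detunings are constant but unknown. We only know that
\begin{equation}\label{range}
g_-\le g_j\le g_+=\Lambda g_-,\qquad |\Delta_j|\le\Delta_{\max},
\end{equation}
for some $\Lambda>1$. Each atom may carry an $L$-level spectator that does not enter the coupling; $L=1$ is the bare qutrit.

The control $H_c$ acts on the atoms alone. We work in the hard-pulse limit, in which atomic unitaries (``pulses'') are instantaneous. We also take them to be exact, since composite pulses compensate a bounded drive-amplitude error to any accuracy~\cite{LK}. The coupling to the cavities is thus the resource that limits the speed. The fidelity $\mathcal F$ is the population of the NOON state in the reduced state of the cavities.

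{\bf Theorem 1.} {\it Fix $L\ge1$, the range (\ref{range}) and $0<\eta<1$. For all sufficiently large $N$ there is one pulse sequence that, for every parameter value in (\ref{range}), turns the vacuum into the NOON state with $1-\mathcal F\le N^{-1+\eta}$ in a time
\begin{equation}\label{T}
T\le(1+\eta)\,c_L\frac{\sqrt N}{g_-},\qquad c_L=\frac{\pi}{L\sin(\pi/2L)}.
\end{equation}
Apart from the preparation of one Bell pair, each pulse acts on a single atom.}

Here $c_1=\pi$, $c_2=\pi/\sqrt2$ and $c_L\to2$. The sequence has four steps.

i) Prepare the qutrits in $(|e,g\rangle+|g,e\rangle)/\sqrt2$. An arm in $|g\rangle$ is idle and its cavity stays empty.

ii) Add $n_0=o(N/\ln^2N)$ photons to the active arm, one at a time.

iii) Raise the photon number to $N-1$ in blocks of $M$ photons.

iv) Add the last photon so that both atoms end in $|e\rangle$.

Steps i) and iv) follow Refs.~\cite{MW,Wang}. Step iii) is new and takes almost all the time. Both arms receive the same pulses, so we treat one arm and write $\rho=g/g_-\in[1,\Lambda]$. Constants in $O(\cdot)$ may depend on $L,\Lambda,\eta$ and on the exponent $p$ below, but not on $N$ or $\rho$.

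First we specify the drivings. Define
\begin{equation*}
X_\theta=\tfrac12(ae^{i\theta}+a^\dagger e^{-i\theta}),\quad
\sigma_\theta=e^{-i\theta}\sigma^++e^{i\theta}\sigma^-.
\end{equation*}
For every $\theta$,
\begin{equation}\label{split}
a\sigma^++a^\dagger\sigma^-=X_\theta\sigma_\theta+X_{\theta+\pi/2}\sigma_{\theta+\pi/2}.
\end{equation}
A $\pi$ pulse about $\sigma_\theta$ keeps the first term, and reverses both the second term and the detuning. Rapidly repeated pulses therefore leave only $gX_\theta\sigma_\theta$~\cite{HW,SAW}. The angle can be different for each spectator level.

We call the $2L$-dimensional space formed by $e,f$ and the spectator the register. Its basis is $|r_0\rangle,\dots,|r_{2L-1}\rangle$, where $|r_0\rangle$ is $|e\rangle$ with the spectator in its initial state. After a change of basis we have at our disposal all register unitaries and the drivings
\begin{equation}\label{Heff}
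H_{\rm eff}=g\sum_{l=0}^{L-1}\epsilon_lX_{\theta_l}Z_l,\qquad \epsilon_l\in\{0,\pm1\},
\end{equation}
with $Z_l=|r_l\rangle\langle r_l|-|r_{l+L}\rangle\langle r_{l+L}|$. The value $\epsilon_l=0$ comes from alternating the sign. The idle level is untouched.

This averaging becomes exact for rapid pulses, uniformly on (\ref{range}). Indeed, in the frame that follows the pulses, the $k$th Dyson term applied to the vacuum is bounded by $(CT)^k/\sqrt{k!}$ at any pulse rate. Each term is a polynomial in $g_j,\Delta_j$ whose coefficients converge to the averaged ones. So it suffices to work with (\ref{Heff}) and choose a high enough pulse rate at the end.

Next, we perform the single-photon transfers of steps ii) and iv). Alternating the two terms of (\ref{split}) gives the resonant coupling at half strength. On the doublet $\{|f,k-1\rangle,|e,k\rangle\}$, in a time $\pi/(g_+\sqrt k)$, it produces a rotation $e^{\pm i\vartheta\sigma_x}$ with $\vartheta=\pi\rho/2\Lambda$.

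We use the following result (Theorems 3 and 5 of Ref.~\cite{GSLW}). Let $\Theta$ be a real odd polynomial of degree $2d+1$, bounded by $1$ on $[-1,1]$. Then $2d+1$ rotations $e^{i\vartheta\sigma_x}$, interleaved with suitable $\vartheta$-independent $z$ rotations, give a transfer amplitude with imaginary part $\Theta(\sin\vartheta)$ for all $\vartheta\in[0,\pi]$. Take
\begin{equation*}
\Theta(y)=\int_0^y(1-t^2)^d\,dt\Big/\int_0^1(1-t^2)^d\,dt .
\end{equation*}
For $y,t\ge0$ we have $1-(y+t)^2\le(1-y^2)(1-t^2)$, so $1-\Theta(y)\le(1-y^2)^d$ on $[0,1]$. The output is therefore within $\sqrt2\cos^d(\pi/2\Lambda)$ of $i|e,k\rangle$. This controls the phase as well as the population.

With $d=O(\ln N)$ each transfer has error at most $N^{-2}$ in norm. Step ii) alternates these transfers with $e\to f$ pulses and removes the known phases. It has error $O(1/N)$ and lasts $O(\sqrt{n_0}\ln N/g_-)$.

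In step iv) we apply $e\to f$, $g\to e$ and one more transfer. The active arm ends in $|e,N\rangle$. The idle arm ends in the dark state $|e,0\rangle$, with a known phase. Each branch of the Bell pair has one arm of each kind, so this phase is global.

We now construct a block of step iii), which starts from $|n\rangle|r_0\rangle$. We design it in a model where $|k\rangle$, $k\in\mathbb Z$, is the function $e^{ik\varphi}$ and $a$ is replaced by $\sqrt n\,e^{-i\varphi}$. The error of this replacement is bounded in Lemma 3. In the time variable $s=g_-\sqrt n\,t$, Eq.~(\ref{Heff}) becomes
\begin{equation}\label{model}
H_0=\sum_l\epsilon_l\,x_{\theta_l}Z_l,\qquad x_\theta=\rho\cos(\varphi-\theta).
\end{equation}
Adding $M$ photons now means multiplying by $e^{iM\varphi}$, whatever the value of $\rho$.

{\bf Lemma 1.} {\it Let $F$ and $h$ be smooth real functions whose derivatives vanish for $|x|\ge1$, and let $\kappa>\max|F'|$. For large $m$, the gate $\exp\{i[mF(x_\theta)+h(x_\theta)]Z_l\}$ can be realized in the model (\ref{model}) in a time $s\le\kappa m$, with error $O(m^{-p})$ for every $p$. This can be done for all $l$ at once, with different angles $\theta_l$.}

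{\it Proof.} Extend $\Phi=mF+h$ from $[-\Lambda,\Lambda]$ by reflection to a smooth function of period $4\Lambda$. Expand $e^{i\Phi}$ in powers of $w=e^{is_0x}$, where $s_0=\pi/2\Lambda$. At frequencies $|\omega|>\kappa m$, the function $mF(x)/\omega-x$ has bounded derivatives and a slope bounded away from zero. Repeated integration by parts bounds the corresponding Fourier coefficient by $O(|\omega|^{-p})$. Truncation at degree $d=\lfloor\kappa m/s_0\rfloor$ thus leaves a uniform error $\varepsilon=O(m^{-p})$, for every $p$.

Let $A(w)$ be the truncated series divided by $1+\varepsilon$. Then $|A|\le1$ and $|A-e^{i\Phi}|\le2\varepsilon$. By the Fej\'er-Riesz theorem there is a Laurent polynomial $B$ of degree at most $d$ with $|A|^2+|B|^2=1$ on the unit circle. The $SU(2)$ matrix with first row $(A,B)$ differs from $e^{i\Phi Z}$ by
\begin{equation*}
\big[2-2\,{\rm Re}(Ae^{-i\Phi})\big]^{1/2}\le2\sqrt\varepsilon .
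\end{equation*}
Haah~\cite{Haah} proved that an $SU(2)$-valued Laurent polynomial of degree at most $d$ in $w$ is a constant matrix times at most $2d$ factors $\exp[is_0x(2P-1)/2]$, with $P$ rank-one projectors. Each factor is an evolution under (\ref{model}) for a time $s_0/2$, conjugated by a pulse. The total time is at most $ds_0\le\kappa m$, and different $l$ run in parallel. $\square$

For $F=0$ the constant $\kappa$ is arbitrarily small. Gates that do not grow with $m$ are therefore almost free, and we use them to steer each value of $\varphi$ to the register level that pumps it fastest.

{\bf Lemma 2.} {\it Let $m$ be large and even, and $M=2Lm^2$. In the model (\ref{model}) there is a sequence of duration $s\le(1+3\eta/4)c_LM/2$ that maps $|r_0\rangle$ to $e^{iM\varphi}|r_0\rangle$. Its error is $O(m^{-p})$ for every $p$, uniformly in $\varphi$ and $\rho\in[1,\Lambda]$.}

{\it Proof.} Put $\alpha_j=\pi j/L$ and fix $0<\gamma<\pi/2L$. We call the arc $|\varphi-\alpha_j|\le\gamma$ core $j$. Choose a smooth, odd, nondecreasing $F$ with $F(y)=\pi$ for $y\ge\sin\gamma$. If $\gamma$ is close enough to $\pi/2L$, we can arrange that
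\begin{equation}\label{slope}
\max F'<(1+\eta/2)\,\pi/\sin(\pi/2L).
\end{equation}
Let $W=\exp[im\sum_{l<L}F(\rho\sin(\varphi-\alpha_l))Z_l]$. Since $F$ is odd,
\begin{equation*}
W|r_j\rangle=e^{imF(\rho\sin(\varphi-\alpha_j))}|r_j\rangle,\quad 0\le j<2L .
\end{equation*}
Outside the cores every $F$ equals $\pm\pi$, because $\rho\ge1$. There $W=1$.

We next build a gate $R$ with $R|r_0\rangle\propto|r_j\rangle$ on core $j$. For $k=1,\dots,L$ let $y_k=\rho\sin(\varphi-\alpha_k+\pi/2L)$. On the cores $|y_k|\ge y_*=\sin(\pi/2L-\gamma)$, and $y_k>0$ on core $j$ exactly when $k\le j\le k+L-1$. Take a smooth $h$ equal to $0$ below $-y_*$ and to $\pi/2$ above $y_*$. On the cores, the gate $e^{ih(y_k)\sigma_x}$ on two register levels swaps them, up to a phase, if $y_k>0$, and does nothing otherwise.

Let $R$ apply $P_1,\dots,P_L$ in this order, with $P_k$ conditioned on $y_k>0$. Here $P_1$ swaps the levels $0\leftrightarrow1$. For $k\ge2$, $P_k$ swaps $k-1\leftrightarrow k$ and $0\leftrightarrow L+k-1$. On core $j\le L$ the active permutations are $P_1,\dots,P_j$, which carry $0$ to $j$. On core $L+i$, $1\le i<L$, they are $P_{i+1},\dots,P_L$. The first carries $0$ to $L+i$ and the others fix it. So $R$ has the required property.

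Between the cores the form of $R$ is irrelevant, since $W=1$ there. Hence, for all $\varphi$,
\begin{equation}\label{RWR}
R^\dagger WR\,|r_0\rangle=e^{im\Psi(\varphi)}|r_0\rangle ,
\end{equation}
where, for $|\varphi-\alpha_j|\le\pi/2L$ and $j\in\mathbb Z$,
\begin{equation*}
\Psi(\varphi)=2\pi j+F(\rho\sin(\varphi-\alpha_j)).
\end{equation*}
The pieces of $\Psi$ are constant near their ends and agree there. Therefore $\Psi=2L\varphi+q(\varphi)$, where $q$ is smooth, periodic and odd, with derivatives bounded uniformly in $\rho$. The winding number $2L$ does not depend on $\rho$. Only $q$ does.

To cancel $q$, apply (\ref{RWR}) $m$ times, with all angles shifted by $2\pi k/m$, $k=0,\dots,m-1$. The linear terms give the phase $M\varphi$ modulo $2\pi$. The remaining phase is
\begin{equation}
m\sum_kq\Big(\varphi-\frac{2\pi k}{m}\Big)=m^2\sum_{j\in m\mathbb Z}\hat q_je^{ij\varphi}.
\end{equation}
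This is $O(m^{-p})$ for every $p$, because $q$ is smooth and its mean $\hat q_0$ vanishes.

Lemma 1 realizes $W$ and the $2(2L-1)$ conditional swaps in $R$ and $R^\dagger$. By (\ref{slope}), and taking $\kappa$ small for the swaps, one repetition lasts at most $(1+3\eta/4)\pi m/\sin(\pi/2L)$. Multiplying by $m$ gives the stated time. $\square$

We now return to the real cavity.

{\bf Lemma 3.} {\it Run the sequence of Lemma 2 with the drivings (\ref{Heff}), and call the resulting unitary $V$. Then}
\begin{equation}\label{block}
\big\|V|n,r_0\rangle-|n+M,r_0\rangle\big\|=O(M^2/n+m^{-p}).
\end{equation}

{\it Proof.} Extend $a$ to $k\in\mathbb Z$ by $a|k\rangle=\sqrt{k_+}|k-1\rangle$, with $k_+=\max(k,0)$. The physical subspace stays invariant. For all $k$ we have $|\sqrt{k_+}-\sqrt n|\le|k-n|/\sqrt n$. So, on a unit vector $\psi$, the true and model Hamiltonians differ by at most $g(\|(\hat n-n)\psi\|+1)/\sqrt n$.

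The model state has the form $e^{in\varphi}u(\varphi,t)$. The $\varphi$ derivative of the model Hamiltonian has norm at most $g\sqrt n$, and the pulses do not depend on $\varphi$. For this state, therefore, $\|(\hat n-n)\psi\|=\|\partial_\varphi u\|\le g\sqrt n\,t$. By Duhamel's formula the two evolutions differ after a time $\tau$ by at most $g^2\tau^2/2+g\tau/\sqrt n$. Lemma 2 gives $g\tau=O(M/\sqrt n)$. $\square$

Finally, we chain the blocks. Set $\nu=\eta/10$ and take an even $m\simeq N^\nu$. Choose $n_0\in[N^{1-\nu},N^{1-\nu}+M)$ so that $N-1=n_0+JM$ with $J$ an integer. Write $n_b=n_0+bM$ and $|t_b\rangle=|n_b,r_0\rangle$. With $p=1/\nu$, each block has error at most $\delta=O(N^{5\nu-1})$, and $J=O(N^{1-2\nu})$. The crude bound $J\delta$ is useless, so we make the errors add in quadrature.

Modify block $b$, independently of the other blocks, in three ways.

a) With probability $1/2$, replace it by its complex conjugate. This means $\theta_l\to-\theta_l$, $\epsilon_l\to-\epsilon_l$ and conjugated pulses.

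b) Shift all $\theta_l$ by a uniformly random $\beta$, and apply the phase $e^{i\beta M}$ to the register. This multiplies the output by $e^{-i\beta(\hat n-n_b)}$.

c) With probability $1/2$, reverse the sign of all register levels except $r_0$ at the end.

None of these changes the duration or the size of the error $e_b=V_b|t_{b-1}\rangle-|t_b\rangle$. Averaging over b) and c) removes every output component except $|t_b\rangle$. Averaging over a) removes the imaginary part of its amplitude. As the output is normalized,
\begin{equation}
\mathbb E\,e_b=-\tfrac12\|e_b\|^2\,|t_b\rangle,\qquad\|\mathbb E\,e_b\|\le\delta^2/2 .
\end{equation}
The total error is
\begin{equation}
V_J\cdots V_1|t_0\rangle-|t_J\rangle=\sum_{b=1}^JV_J\cdots V_{b+1}e_b .
\end{equation}
In the order $b=J,J-1,\dots,1$, the vectors $\xi_b=V_J\cdots V_{b+1}(e_b-\mathbb E\,e_b)$ are martingale differences of norm at most $2\delta$. For Hilbert-space martingale differences with $\|\xi_b\|\le D$, Pinelis's inequality~\cite{Pinelis} states that
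\begin{equation*}
\Pr\Big(\Big\|\sum_{b=1}^J\xi_b\Big\|\ge r\Big)\le2e^{-r^2/2JD^2}.
\end{equation*}
For each $\rho$, the total error is thus at most $\delta\sqrt{32J\ln N}+J\delta^2/2$, except with probability $2N^{-4}$.

By the union bound, some fixed choice obeys this estimate at $N^2+1$ equally spaced values of $\rho$ in $[1,\Lambda]$. We keep that choice, so the protocol is deterministic. It lasts
\begin{equation}\label{time}
\sum_{b=0}^{J-1}\frac{(1+\frac{3\eta}4)c_LM}{2g_-\sqrt{n_b}}\le\Big(1+\frac{3\eta}4\Big)c_L\frac{\sqrt N+o(1)}{g_-}.
\end{equation}
To pass to all $\rho$, note that $\|H_{\rm eff}\psi\|$ and $|d\langle\hat n\rangle/dt|$ are both at most $g\langle\hat n+1\rangle^{1/2}$. Hence $\langle\hat n\rangle=O(N)$ throughout, and the final state has Lipschitz constant $O(N)$ in $\rho$. Intermediate values of $\rho$ add only $O(1/N)$ to the error.

Including steps ii) and iv), the squared error of each arm is $O(N^{8\nu-1}\ln N)=o(N^{\eta-1})$, whatever its coupling in (\ref{range}). The same bound holds for $1-\mathcal F$. These two steps add only $o(\sqrt N)/g_-$ to (\ref{time}). This proves Theorem 1.

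{\it Demonstration with two coupled qutrits.---}
The device of Ref.~\cite{CW} has no spectators, but its two qutrits are coupled. Each can then serve as the spectator of the other.

{\bf Corollary.} {\it For two bare qutrits on which joint pulses are allowed, the conclusion of Theorem 1 holds with the constant $c_2=\pi/\sqrt2$.}

{\it Proof.} Only step iii) changes. Split the eight states orthogonal to $|g,g\rangle$ into two four-level registers, with bases $A_l^\pm$ and $B_l^\pm$, $l=0,1$. Their initial levels are $A_0^+=|e,g\rangle$ and $B_0^+=|g,e\rangle$.

Consider the orthonormal basis formed by $|g,g\rangle$, $|\pm,g\rangle$, $|g,\pm\rangle$ and $|\pm,\pm\rangle$. The signs label eigenstates of $\sigma_{\theta_0}$ when one qutrit is in $g$, and of $\sigma_{\theta_1}$ when neither is. Rapid sign flips of these basis states reduce (\ref{H}) to its diagonal part $g_1s_1X^{(1)}_\theta+g_2s_2X^{(2)}_\theta$. Here $s_j$ is the sign of qutrit $j$, or $0$ if it is in $g$, and $\theta$ is $\theta_0$ or $\theta_1$ accordingly.

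Use pulses to place $A_0^\pm$ in $|\pm,g\rangle$ and $B_0^\pm$ in $|g,\pm\rangle$. For the other four levels, alternate rapidly between two placements:
\begin{equation*}
\begin{array}{c|cccc}
&A_1^+&A_1^-&B_1^+&B_1^-\\\hline
{\rm I}&|{+},{+}\rangle&|{-},{-}\rangle&|{-},{+}\rangle&|{+},{-}\rangle\\
{\rm II}&|{+},{-}\rangle&|{-},{+}\rangle&|{+},{+}\rangle&|{-},{-}\rangle
\end{array}
\end{equation*}
The average of $(s_1,s_2)$ is $(\pm1,0)$ on $A_l^\pm$ and $(0,\pm1)$ on $B_l^\pm$. So register $A$ evolves with cavity 1, and register $B$ with cavity 2, each under (\ref{Heff}) with $L=2$. Running step iii) on both registers at once advances both branches of the state. $\square$

We now compare with other techniques. In the two bounds below, the couplings may also be modulated, $g_j\to g_ju_j(t)$ with $|u_j|\le1$. We set $g_1=g_2=g$ and $\Delta_j=0$. Let $P$ be the probability of $N$ photons in cavity 1. Since $\mathcal F\le(1+\sqrt P)^2/2$, a fidelity $\mathcal F\ge0.9$ requires $P>1/9$.

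Call a protocol {\it stepwise} if it has $N$ stages separated by pulses, and within a stage only the couplings and the atomic frequencies are modulated. This covers the RO ladder and its adiabatic, STA~\cite{CW} and composite-pulse versions, with any pulse shapes.

{\bf Theorem 2.} {\it A stepwise protocol with $\mathcal F\ge0.9$ for all $g\in[g_-,g_+]$ needs}
\begin{equation*}
T\ge\frac{\sqrt N}{g_-}\Big[\frac{\ln(N/\ln9)}{C}-1\Big],\quad C=\frac{8\pi(\Lambda^2+1)}{\Lambda-1}.
\end{equation*}

{\it Proof.} Let stage $k$ last $\tau_k$. Let $v_k(\rho)$ be its amplitude to remain in $|f,k-1\rangle$. Each stage adds at most one photon, so $P\le\prod_k(1-|v_k|^2)$. Hence $\sum_k|v_k|^2\le\ln9$ on $[1,\Lambda]$.

Put $z_k=g_-\sqrt k\,\tau_k$. The function $v_k$ is entire, with $|v_k(\rho)|\le e^{z_k|{\rm Im}\rho|}$ and $|v_k(0)|=1$. The Dyson series gives $|v_k(\rho)-v_k(0)|\le e^{z_k|\rho|}-1$. At $y=1/[4(z_k+1)]$ we thus have $|v_k(iy)|>1/2$. The Poisson inequality for the bounded analytic function $e^{iz_k\rho}v_k(\rho)$ in the upper half-plane gives
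\begin{align*}
-\ln2&\le z_ky+\frac1\pi\int_{\mathbb R}\frac{y\ln|v_k(x)|}{x^2+y^2}\,dx\\
&\le z_ky+\frac{y}{\pi(\Lambda^2+1)}\int_1^\Lambda\ln|v_k(x)|\,dx ,
\end{align*}
where we used $\ln|v_k|\le0$ on the real axis. By Jensen's inequality, the mean of $|v_k|^2$ on $[1,\Lambda]$ is at least $e^{-C(z_k+1)}$. So $\sum_ke^{-C(z_k+1)}\le\ln9$. By convexity, the mean of the $z_k$ is at least $C^{-1}\ln(N/\ln9)-1$. Finally, $T\ge\sum_kz_k/(g_-\sqrt N)$. $\square$

The order $\sqrt N\ln N$ is attained by using step ii) all the way. Theorem 1 is therefore faster than the best robust stepwise protocol by an unbounded factor, already for $L=1$.

{\bf Theorem 3.} {\it Let $g$ be known, and allow any spectators and any $H_c(t)$. Then $\mathcal F\ge0.9$ requires $gT\ge2\sqrt N-O(N^{1/6})$. If the cavities may also be driven, $\mathcal F\to1$ still requires $gT\ge(2-o(1))\sqrt N$.}

{\it Proof.} We use an exponential weight~\cite{CT}. Let $\ell_n=\sum_{k\le n}k^{-1/2}\ge2\sqrt n-2$, and $w=\exp(\kappa\ell_{\min(\hat n_1,K)})$ with $\kappa>0$. Only the coupling to cavity 1 fails to commute with $w$. The anti-Hermitian part of $wHw^{-1}$ is a direct sum over doublets, each of norm at most $g\sqrt k\sinh(\kappa/\sqrt k)\le g\sinh\kappa$. Thus $\|w\psi(T)\|\le e^{gT\sinh\kappa}$, and
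\begin{equation}\label{tail}
\Pr(n_1\ge K)^{1/2}\le\exp(gT\sinh\kappa-\kappa\ell_K).
\end{equation}
Taking $K=N$ and $\kappa=N^{-1/6}$ gives the first claim.

In a displaced frame, cavity drives become atomic drives. So (\ref{tail}) holds in that frame, where the target is a displaced NOON state. A Fock state $|N\rangle$ displaced by $\beta$ has photon-number mean $N+|\beta|^2$ and variance $(2N+1)|\beta|^2$. For $0<\varepsilon<1$, the one-sided Chebyshev inequality shows that it has at least $(1-\varepsilon)N$ photons with probability at least $\varepsilon/2$, for every $\beta$. Hence $\Pr(n_1\ge(1-\varepsilon)N)\ge\varepsilon/4-o(1)$. Apply (\ref{tail}) with $K=\lceil(1-\varepsilon)N\rceil$ and the same $\kappa$, and then let $\varepsilon\to0$. $\square$

The second claim also covers schemes built from displacements and the dispersive limit of the coupling (\ref{H}). Table~\ref{tab} collects the results.

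\begin{table}[t]
\caption{Leading-order generation times. ``Robust'' means $\mathcal F\to1$ on a fixed interval $[g_-,g_+]$. For a known coupling, $g_-=g$.}\label{tab}
\begin{tabular}{lcc}
\hline
Technique & $g_-T/\sqrt N$ & Robust\\\hline
RO ladder & $\pi$ & no\\
Best robust stepwise protocol & of order $\ln N$ & yes\\
This work, separate pulses & $\pi$ & yes\\
This work, joint pulses & $\pi/\sqrt2$ & yes\\
This work, $L$ spectator levels & $2+O(L^{-2})$ & yes\\
Any protocol & $\ge2$ & \\\hline
\end{tabular}
\end{table}

{\it Conclusion and Discussions.---}
We have shown that NOON states can be generated deterministically without knowing the couplings or the atomic detunings, and that this robustness costs no time at leading order. With separately driven qutrits the protocol matches a Rabi ladder calibrated to the weakest coupling. With joint pulses it is faster than that ladder by a factor $\sqrt2$. When spectator levels are allowed, Theorems 1 and 3 fix the optimal time, robust or not, at $(2+o(1))\sqrt N/g_-$.

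These results are asymptotic and concern the model (\ref{H}) without decoherence. We have not estimated the pulse rate, or the value of $N$ at which the protocol overtakes the ladder, and both may be large. The gain of $\sqrt2$ needs two-qutrit gates much faster than $g\sqrt N$, which the circuit of Ref.~\cite{CW} does not offer. We have also taken as known the cavity frequencies and the mean energy of $e$ and $f$ relative to $g$, since they set the phase of the NOON state. It remains open whether $c_L$ is optimal for fixed $L$, and whether the same time allows an infidelity far below $1/N$.

\end{document}
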